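# Unique and absolutely convergent Taylor–Laurent expansions of holomorphic Cliffordian functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laville and Ramadanoff expanded the solutions of $D\Delta^m f=0$ in polynomials $P_\alpha$ and rational functions $S_\beta$. Their coefficients are not unique, and their series must be summed degree by degree. We show that one fixed subfamily of the $P_\alpha$ and $S_\beta$ gives unique, normally convergent expansions on every ball and annulus centred at the origin. The normalized exponents of every such subfamily must equidistribute according to an explicit measure on a hypersimplex. We also give a basis in closed form, find its exact domain of absolute convergence, and determine all linear relations among the $P_\alpha$ and among the $S_\beta$.

## 1. Introduction

Let $m\ge1$, $n=2m+1$ and $d=n+1$. Let $\mathcal A=\mathbb R_{0,n}$, with the Euclidean norm for which the blades $e_A$ are orthonormal, and put $e_0=1$. Identify $\mathbb R^d$ with the paravectors $x=x_0+\vec x=\sum x_ie_i$, and put
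$$x^*=x_0-\vec x,\qquad D=\sum e_i\partial_i,\qquad D^*=\sum e_i^*\partial_i .$$
An $\mathcal A$-valued function is *holomorphic Cliffordian* (HC) if $D\Delta^mf=0$. The functions of Laville and Ramadanoff are defined by
$$(\lambda x)^k\lambda=\sum_{|\alpha|=k+1}P_\alpha(x)\lambda^\alpha,\qquad (x^{-1}\lambda)^kx^{-1}=\sum_{|\beta|=k}S_\beta(x)\lambda^\beta ,$$
where $\lambda$ is a paravector and $\lambda^\alpha=\lambda_0^{\alpha_0}\cdots\lambda_n^{\alpha_n}$.

For $k\in\mathbb Z$, let $\mathcal H_k$ be the right $\mathcal A$-module of HC functions on $\mathbb R^d\setminus\{0\}$ that are homogeneous of degree $k$. Put $\|f\|=\max_{|x|=1}|f(x)|$.

### Previously known results

Laville and Ramadanoff [LR, §§8–9] proved that an HC function in a punctured ball has an expansion
$$f=\sum_\alpha P_\alpha C_\alpha+\sum_\beta S_\beta B_\beta,\qquad C_\alpha,B_\beta\in\mathcal A. \tag{1}$$
Their proof sums the series degree by degree. This grouping is essential: with their coefficients, the Taylor series of $f=1$ has unbounded terms at points inside the ball (see the end of Section 4).

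Laville and Lehman [LL] observed that the $P_\alpha$ are linearly dependent and exhibited a relation for $m=1$, $|\alpha|=4$. They consider absolute convergence in some neighbourhood of the centre. They also obtain unique coefficients by passing to an unspecified subfamily, without estimates.

Several other results are related.

* The quaternionic case was studied by Pernas [P], which I have not been able to consult. Frenkel and Libine [FL] treat it using $K$-type bases, which consist of different functions.
* Orthogonal bases of monogenic functions are known in all dimensions [Lá].
* Laurent expansions for general elliptic equations are due to Harvey–Polking [HP] and Tarkhanov [T].
* Hayman [H] showed that the ordinary power series of a harmonic function in $|x|<R$ converges absolutely for $|x|<R/\sqrt2$, and in general in no larger ball.

To my knowledge, no earlier result makes (1) unique and absolutely convergent on the whole ball or annulus.

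### New results

For a set $I$ of multi-indices, write $I_N=\{\alpha\in I:|\alpha|=N\}$. Call an index set $I$ for the $P_\alpha$ *basic* if $(P_\alpha)_{\alpha\in I_{k+1}}$ is an $\mathcal A$-basis of $\mathcal H_k$ for every $k\ge0$. Call an index set $J$ for the $S_\beta$ *basic* if $(S_\beta)_{\beta\in J_k}$ is an $\mathcal A$-basis of $\mathcal H_{-k-1}$ for every $k\geq 0$.

Basic sets give unique coefficients in (1), summed degree by degree. A series converges *normally* if, on each compact set, the suprema of its individual terms are summable.

**Theorem A (main theorem).** *There are basic sets $I,J$ and a constant $\kappa$, depending only on $m$, with the following properties.*

1. *Every $f=\sum_{\alpha\in I_{k+1}}P_\alpha C_\alpha\in\mathcal H_k$ satisfies*
$$\|f\|\le\sum_{\alpha\in I_{k+1}}\|P_\alpha\|\,|C_\alpha|\le\kappa(k+1)^\kappa\|f\|.$$
*The same holds for $(S_\beta)_{\beta\in J_k}$ in $\mathcal H_{-k-1}$.*
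2. *Let $0\le r<R\le\infty$. Every HC function on $r<|x|<R$ has a unique expansion (1) with $\alpha\in I$ and $\beta\in J$, and it converges normally on the whole annulus. The same holds on the ball $|x|<R$, with all $B_\beta=0$.*
3. *The coefficient families that occur on the annulus are exactly those satisfying*
$$\limsup_{\alpha\in I}\big(\|P_\alpha\||C_\alpha|\big)^{1/|\alpha|}\le 1/R,\qquad \limsup_{\beta\in J}\big(\|S_\beta\||B_\beta|\big)^{1/|\beta|}\le r.$$

The sets $I$ and $J$ are obtained by maximizing a determinant in each degree. They are not given in closed form, but their asymptotic distribution is forced. Let $\mu$ be the law of
$$\tfrac12\big(a_0^2+b_0^2,\dots,a_n^2+b_n^2\big),$$
where $(a,b)$ is a uniformly random orthonormal pair in $\mathbb R^d$. Its support is the hypersimplex $K=\{t:0\le t_i\le\frac12,\ \sum t_i=1\}$.

**Theorem B (equidistribution).** *Let $I$ be basic. Suppose that, for every HC function on $|x|<1$, the terms $P_\alpha C_\alpha$ $(\alpha\in I)$ are uniformly bounded on each compact subset of the ball. Then*
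$$\frac1{|I_N|}\sum_{\alpha\in I_N}\delta_{\alpha/N}\longrightarrow\mu\quad\text{weakly as }N\to\infty.$$
*The same holds for a basic set $J$, the terms $S_\beta B_\beta$, and the region $|x|>1$.*

In particular, no basis obtained by bounding one exponent can work on the whole ball. The next theorem gives such a basis and determines the loss exactly. Put
$$\tau(x)=\sqrt{x_0^2+\tfrac12|\vec x|^2}.$$

**Theorem C (explicit basis and its exact domain).** *The sets*
$$I^0=\{\alpha:1\le\alpha_0\le 2m+1\},\qquad J^0=\{\beta:0\le\beta_0\le2m\}$$
*are basic. For every HC function on $r<|x|<R$, the corresponding two sums in (1) converge normally on*
$$\Omega^+=\{0\}\cup\{|x|^2<R\,\tau(x)\}\qquad\text{and}\qquad\Omega^-=\{\tau(x)>r\},$$
*respectively. Both domains are exact. If $R<\infty$, some HC function on $|x|<R$ has unbounded terms at every point outside $\Omega^+$. If $r>0$, some HC function on $|x|>r$ has unbounded terms at every nonzero point outside $\Omega^-$.*

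Finally, let $\mathcal P_N$ be the space of $\mathcal A$-valued homogeneous polynomials of degree $N$ in a paravector $\xi$, with $\mathcal P_N=0$ for $N<0$. Let $\mathcal M_N=\mathcal P_N\cap\ker D$ and $Q=\sum\xi_i^2$. For $c=\sum\xi^\alpha C_\alpha/\alpha!\in\mathcal P_N$ put
$$\mathsf Pc=\sum P_\alpha C_\alpha\quad(N\ge1),\qquad \mathsf Sc=\sum S_\alpha C_\alpha\quad(N\ge0).$$

**Theorem D (all relations).** *On $\mathcal P_N$,*
$$\ker\mathsf P=\mathcal M_N\oplus Q^{m+1}\mathcal P_{N-2m-2},\qquad \ker\mathsf S=\xi\, Q^m\,\mathcal P_{N-2m-1}.$$

The relation displayed in [LL] is the case $m=1$, $c=Q^2/8$.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le\kappa(N+1)^\kappa b$, where $N$ is the degree under consideration and $\kappa$ depends only on $m$. We write $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$.

For a real paravector $x$ and $a\in\mathcal A$ we have $|xa|=|ax|=|x||a|$. Since $xyx$ is a paravector whenever $x$ and $y$ are, the functions $P_\alpha$ and $S_\beta$ are paravector-valued. By ellipticity, locally uniform limits of HC functions are HC.

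### Inversion

The identity
$$2(m+1)D\Delta^mf=\Delta^{m+1}(xf)-x\Delta^{m+1}f$$
shows that $f$ is HC if and only if $\Delta^{m+1}$ annihilates both $f$ and $xf$ [LR, §3].

Let $\rho=|x|$ and let $Y_l$ be a spherical harmonic of degree $l$. Then
$$\Delta(\rho^sY_l)=(s-l)(s+l+2m)\rho^{s-2}Y_l, \tag{2}$$
and hence
$$\Delta^{m+1}(\rho^sY_l)=\prod_{j=0}^m\big(s^2-(l+2j)^2\big)\,\rho^{s-d}Y_l .$$
So a smooth function homogeneous of degree $s\in\mathbb Z$ is annihilated by $\Delta^{m+1}$ exactly when it involves only spherical harmonics of degrees $|s|-2j$, $0\le j\le m$.

It follows that $\mathcal H_k$ consists of polynomials for $k\ge0$. The condition is also invariant under $x\mapsto x^{-1}=x^*/|x|^2$. Therefore the involution
$$\mathcal Kf(x)=x^{-1}f(x^{-1})$$
maps $\mathcal H_k$ isometrically onto $\mathcal H_{-k-1}$.

Let $\epsilon_i$ be the unit multi-indices. The definitions give
$$\sum_{|\beta|=k}\mathcal KS_\beta(x)\,\lambda^\beta=(\lambda x)^k,\qquad \mathcal KP_\alpha=\sum_{i:\,\alpha_i>0}S_{\alpha-\epsilon_i}e_i . \tag{3}$$
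The second identity says that $\mathcal K\mathsf P=\mathsf SD$.

A nonzero multiple of $\log|x|$ is a fundamental solution of $\Delta^{m+1}$, and $x^{-1}=D^*\log|x|$. Hence $S_\beta=(-\partial)^\beta x^{-1}/\beta!$ is HC, and by (3) so is $P_\alpha$.

The next lemma is essentially the expansion theorem of [LR].

**Lemma 1.** *An HC function on $r<|x|<R$ is uniquely a sum $\sum_{k\in\mathbb Z}f_k$ with $f_k\in\mathcal H_k$. Moreover*
$$\limsup_{k\to\infty}\|f_k\|^{1/k}\le1/R,\qquad \limsup_{k\to\infty}\|f_{-k}\|^{1/k}\le r .$$
*On a ball, only $k\ge0$ occurs.*

*Proof.* For $g\in C_c^\infty$ we have $g(x)=\mathrm{const}\int(x-y)^{-1}D\Delta^mg(y)\,dy$. Take $g=\varphi f$, where $\varphi$ is a cutoff supported in the annulus and equal to $1$ on $r'\le|y|\le R'$. For $r'<|x|<R'$, expand the kernel as
$$\sum_k(x^{-1}y)^kx^{-1}\quad\text{for }|y|\le r',\qquad -\sum_k(y^{-1}x)^ky^{-1}\quad\text{for }|y|\ge R'.$$
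This gives the expansion and the bounds, with $r',R'$ in place of $r,R$.

On each ray the expansion is an ordinary Laurent series in $\rho$. So the $f_k$ are unique and independent of $r',R'$. Let $r'\to r$ and $R'\to R$. For a ball, take $\varphi=1$ on $|y|\le R'$. ∎

### The Fischer norm

Give $\mathcal P_N$ the real inner product with orthonormal basis $u_\alpha e_A$, where $u_\alpha=\xi^\alpha/\sqrt{\alpha!}$. Thus $\|c\|_F^2=\sum|C_\alpha|^2/\alpha!$. We use the following standard facts, which hold in any number $d$ of variables (for (F3) see [ABR, Ch. 5]).

**(F1)** The operators $\partial_i$ and $\xi_i$ are mutually adjoint and have norm at most $\sqrt{N+1}$ on $\mathcal P_N$. The adjoints of left multiplication by $\xi^*$, $\xi$ and $Q$ are $D$, $D^*$ and $\Delta$.

**(F2)** $\|c\|_F\approx\sqrt{N!}\,\max\{|c(z)|:z\in\mathbb C^d,\ |z|\le1\}$. This follows from Cauchy–Schwarz and from the orthogonality of monomials on the complex unit sphere.

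**(F3)** Let $\mathcal Y_l=\mathcal P_l\cap\ker\Delta$. Then $\mathcal P_N=\bigoplus_jQ^j\mathcal Y_{N-2j}$. The sum is orthogonal both for the Fischer product and in $L^2$ of the normalized measure on the real unit sphere. For $h\in\mathcal Y_l$,
$$\Delta(Q^jh)=2j(2j+2l+d-2)Q^{j-1}h,$$
$$\|Q^jh\|_F^2=b_{j,l}\|h\|_F^2=b_{j,l}\,2^l(d/2)_l\,\|h\|_{L^2}^2,\qquad b_{j,l}=4^jj!\,(l+d/2)_j .$$
Here $(a)_j=a(a+1)\cdots(a+j-1)$. In particular, multiplication by $Q$ does not decrease the Fischer norm.

**(F4)** On $\mathcal P_N$ we have $\|c\|\approx\|c\|_{L^2}$ and $\|\partial_ic\|\lesssim\|c\|$ (the Nikolskii and Markov inequalities).

Put
$$w_N=\sqrt{2^NN!},\qquad \mathcal U_N=\mathcal P_N\cap\ker\Delta^{m+1}=\bigoplus_{j\le m}Q^j\mathcal Y_{N-2j}.$$
By (F3) and (F4),
$$\|u\|_F\approx w_N\|u\|\qquad(u\in\mathcal U_N). \tag{4}$$

## 3. The maps $\mathsf P$ and $\mathsf S$

For $N\ge1$, let $\Lambda$ act on $Q^j\mathcal Y_{N-2j}$ as multiplication by
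$$2^{N-1}(N-j-1)!\,(-m)_j .$$
This number is zero for $j>m$. For $j\le m$ its modulus is $\approx w_N^2$.

**Lemma 2.** *For $c\in\mathcal P_N$ we have $\mathsf Pc(x)=(D\Lambda c)(x^*)$.*

*Proof.* We may take $c=Q^jh$ with $h\in\mathcal Y_l$ and $N=2j+l$. Hobson's formula [Ho] states that $h(\partial)\phi(\rho)=h(x)(\rho^{-1}\partial_\rho)^l\phi$ for radial $\phi$. Together with $\Delta\rho^{-2s}=4s(s-m)\rho^{-2s-2}$, it gives
$$c(-\partial)\rho^{-2s}=2^N(s)_{N-j}(s-m)_j\,c(x)\,\rho^{-2s-2N}.$$
Differentiating at $s=0$ yields
$$c(-\partial)\log|x|=-|x|^{-2N}(\Lambda c)(x).$$
For small $\lambda$, direct differentiation shows that
$$\sum_\alpha P_\alpha(x)\lambda^\alpha=(1-\lambda x)^{-1}\lambda=\frac{\lambda-|\lambda|^2x^*}{1-2\langle\lambda,x^*\rangle+|\lambda|^2|x|^2}=-D_x^*\log\big(|x|\,|x^{-1}-\lambda|\big).$$
Comparing Taylor coefficients in $\lambda$, we get
$$\mathsf Pc=D^*\big[|x|^{2N}(\Lambda c)(x^{-1})\big]=D^*\big[(\Lambda c)(x^*)\big]=(D\Lambda c)(x^*).\qquad∎$$

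**Proposition 3.** *Let $\mathsf T$ be either $\mathsf P:\mathcal P_N\to\mathcal H_{N-1}$ or $\mathsf S:\mathcal P_N\to\mathcal H_{-N-1}$. Then $\mathsf T$ is onto, and*
$$\|f\|\approx w_N\min\{\|c\|_F:\mathsf Tc=f\}.$$

*Proof.* By Lemma 2, (F4) and (4),
$$\|\mathsf Pc\|\lesssim\|\Lambda c\|\approx w_N^{-1}\|\Lambda c\|_F\lesssim w_N\|c\|_F .$$

For the converse, define a right inverse $G$ of $\Delta$ by
$$G(Q^jh)=\frac{Q^{j+1}h}{(2j+2)(2j+2l+d)}\qquad(h\in\mathcal Y_l).$$
By (F3), $G$ is a contraction for both the Fischer and the $L^2$ norm. So $V=D^*G$ is a right inverse of $D$, of norm $\lesssim1$ for both $\|\cdot\|_F$ and $\|\cdot\|$.

Given $f\in\mathcal H_{N-1}$, put $u=V[f(\xi^*)]$. Then
$$\Delta^{m+1}u=\Delta^mD^*[f(\xi^*)]=(D\Delta^mf)(\xi^*)=0 .$$
So $u=\Lambda c$ for some $c\in\mathcal U_N$. Lemma 2 gives $\mathsf Pc=f$, and
$$\|c\|_F\approx w_N^{-2}\|u\|_F\approx w_N^{-1}\|u\|\lesssim w_N^{-1}\|f\|.$$

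For $\mathsf S$, the bound $\|\mathsf Sc\|\lesssim w_N\|c\|_F$ follows from $\mathsf S=\mathcal K\mathsf PV$. Given $f\in\mathcal H_{-N-1}$, choose $c$ as above with $\mathsf Pc=\mathcal Kf$. Then $\mathsf S(Dc)=f$ and $w_N\|Dc\|_F\lesssim\|f\|$. ∎

**Proof of Theorem D.** By Lemma 2, $\mathsf Pc=0$ if and only if $\Lambda c\in\mathcal M_N$. Since $\mathcal M_N\subset\mathcal Y_N$, this means that the components of $c$ with $1\le j\le m$ vanish and that its harmonic component lies in $\mathcal M_N$. This is the first assertion.

Since $D$ is onto and $\mathcal K\mathsf P=\mathsf SD$, the kernel of $\mathsf S$ on $\mathcal P_N$ is $D(Q^{m+1}\mathcal P_{N-n})$. It lies in $\xi Q^m\mathcal P_{N-n}$, because
$$D(Q^{m+1}g)=\xi Q^m\big((2m+2)g+\xi^*Dg\big).$$
By (F3), $D$ is injective on multiples of $Q$. Comparing dimensions gives equality. ∎

In particular, $\mathcal H_k$ and $\mathcal H_{-k-1}$ have real dimension $2^nd_k$, where
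$$d_k=\binom{k+n}n-\binom kn .$$

## 4. Proof of Theorem A

Since $\mathcal A$ has zero divisors, a generating set of an $\mathcal A$-module need not contain a basis. We first reduce the selection to real linear algebra.

Put $N=k+1$ and $e^\alpha=e_1^{\alpha_1}\cdots e_n^{\alpha_n}$. The coefficient of the scalar monomial $x^\nu$ in $P_\alpha$ is a sum of words in which each $e_i$ occurs $\nu_i+\alpha_i$ times. Every such word equals $\pm e^\nu e^\alpha$. Hence
$$p_\alpha:=\sqrt{\alpha!}\,P_\alpha\,(e^\alpha)^{-1}=\sum_{|\nu|=k}p_{\nu\alpha}\,x^\nu e^\nu\qquad\text{with }p_{\nu\alpha}\in\mathbb R .$$
A relation $\sum p_\alpha a_\alpha=0$ with $a_\alpha\in\mathcal A$ is equivalent to the system $\sum_\alpha p_{\nu\alpha}a_\alpha=0$, which has real coefficients. So a family of $p_\alpha$ that is independent over $\mathbb R$ is independent over $\mathcal A$.

We now use the maximal-volume device of Auerbach and Fekete. Among the subfamilies of $(p_\alpha)_{|\alpha|=N}$ that are bases of its real span, choose one of maximal volume, and let $I_N$ be its index set. By Cramer's rule,
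$$p_\gamma=\sum_{\alpha\in I_N}t_{\alpha\gamma}\,p_\alpha,\qquad t_{\alpha\gamma}\in[-1,1],$$
for every $\gamma$ with $|\gamma|=N$. Since $\mathsf P$ is onto, $I=\bigcup I_N$ is basic.

Let $f\in\mathcal H_k$. By Proposition 3 we can write $f=\sum_{|\gamma|=N}P_\gamma C'_\gamma$ with $|C'_\gamma|/\sqrt{\gamma!}\lesssim\|f\|/w_N$. The coefficients of $f$ in the chosen basis satisfy
$$\frac{e^\alpha C_\alpha}{\sqrt{\alpha!}}=\sum_\gamma t_{\alpha\gamma}\frac{e^\gamma C'_\gamma}{\sqrt{\gamma!}} .$$
There are only polynomially many indices, so $|C_\alpha|\lesssim\sqrt{\alpha!}\,\|f\|/w_N$. Proposition 3 also gives $\|P_\alpha\|\lesssim w_N/\sqrt{\alpha!}$. Multiplying and summing proves the upper bound in part 1. The lower bound is the triangle inequality.

By (3), the polynomials $\mathcal KS_\beta$ have the same word structure. The same argument, with Proposition 3 for $\mathsf S$, produces $J$.

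Applying part 1 to the components $f_k$ of Lemma 1 gives the unique coefficients and the two inequalities in part 3. Conversely, these inequalities imply normal convergence, by homogeneity and because each degree contains polynomially many indices. The sum is then HC. This proves parts 2 and 3. ∎

**The original coefficients do not have this property.** For $f=1$ on the unit ball, the formula of [LR, §8] reads
$$C_\alpha=\varepsilon_m\int_{|y|=1}\Delta^m\!\left(\frac{(y^*)^\alpha}{|y|^{2|\alpha|}}\right)y\,d\sigma(y),\qquad\varepsilon_m\neq0 .$$
Take $\alpha=(2j+1,2j,0,\dots,0)$ and $N=4j+1>n$. Only spherical harmonics of degree one contribute to the integral. By (2),
$$|C_\alpha|=|\varepsilon_m|\prod_{i=0}^{m-1}(N+2i+1)(N+2i-n)\int_{|y|=1} y_0^{2j+2}y_1^{2j}\,d\sigma\approx4^{-j}.$$
For real $t$ we have $|P_\alpha(t)|=\binom{4j+1}{2j}t^{4j}$. So $|P_\alpha(t)C_\alpha|\approx(4t^4)^j$, which is unbounded when $1/\sqrt2<t<1$.

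## 5. Proof of Theorem C

Write $\xi=\xi_0+\eta$ with $\eta=\vec\xi$. Let $Q'$, $\Delta'$ and $D'=\sum_{i\ge1}e_i\partial_i$ refer to the variables $\eta$. Thus $D'^2=-\Delta'$.

### Step 1: division by $Q^{m+1}$

Let $\mathcal Rc$ be the remainder of $c$ on division by $Q^{m+1}$, as a polynomial in $\xi_0$. It has degree at most $n$ in $\xi_0$. Since $\xi_0^2=Q-Q'$,
$$\mathcal R\,\xi_0^{2i+\varepsilon}=\xi_0^\varepsilon\sum_{s\le\min(i,m)}\binom isQ^s(-Q')^{i-s}\qquad(\varepsilon=0,1). \tag{5}$$
For $i\le N$, this is $\lesssim1$ on the complex unit ball.

Let $c=\sum\xi_0^ic_i(\eta)\in\mathcal P_N$ be bounded by $1$ on that ball. By homogeneity, $|c|\le2^{N/2}$ when $|\xi_0|\le1$ and $|\eta|\le1$. Cauchy's estimate gives $|c_i(\eta)|\le2^{N/2}$ for $|\eta|\le1$. By (F2), we conclude that for all $c\in\mathcal P_N$
$$\|\mathcal Rc\|_F\lesssim2^{N/2}\|c\|_F. \tag{6}$$

### Step 2: removing the terms with $\alpha_0=0$

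For $p(\eta)$ homogeneous of degree $N$, consider its Cauchy–Kovalevskaya extension [BDS]:
$$M_p=\sum_i(-1)^i\left(\frac{\xi_0^{2i}}{(2i)!}\Delta'^ip-\frac{\xi_0^{2i+1}}{(2i+1)!}D'\Delta'^ip\right)\in\mathcal M_N .$$
Put $Tp=(\mathcal RM_p)|_{\xi_0=0}$.

**Lemma 4.** *The operator $T$ is invertible, and $\|\mathcal RM_p\|_F\lesssim\|Tp\|_F$.*

*Proof.* Let $A_i=Q'^i\Delta'^i/(2i)!$. For $i\ge1$ we have $\sum_{s\le m}(-1)^s\binom is=(-1)^m\binom{i-1}m$. So (5) gives
$$T=1+(-1)^m\sum_{i>m}\binom{i-1}mA_i .$$
Apply (F3) in the $n$ variables $\eta$. On $Q'^jh$, with $h$ harmonic of degree $l$, the operator $A_i$ has eigenvalue $a_i=0$ if $i>j$, and otherwise
$$a_i=\frac1{(2i)!}\prod_{s=0}^{i-1}(2j-2s)(2j-2s+2l+n-2)>0 .$$
Since $n\ge3$, we have $a_j\ge2j+1$. Hence $\sigma=\sum_{i>m}\binom{i-1}ma_i$ is either $0$ or at least $3$. In both cases the eigenvalue of $T$ satisfies
$$|1+(-1)^m\sigma|\ge(1+\sigma)/2 .$$
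So $T$ is invertible. Moreover $a_i\le\sigma$ for $i>m$, and $a_i\lesssim1$ for $i\le m$. By orthogonality, $\|A_ip\|_F\lesssim\|Tp\|_F$ for all $i$.

Put $g_i=\Delta'^ip/(2i)!$. By (5) and (F1), it remains to bound $Q'^{i-s}g_i$ and $Q'^{i-s}D'g_i$. Multiplication by $Q'$ does not decrease the Fischer norm. Therefore $\|Q'^{i-s}g_i\|_F\le\|A_ip\|_F$, and
$$\|Q'^{i-s}D'g_i\|_F\le\|Q'^{i+1}D'g_i\|_F=\|Q'D'A_ip-2i\,\eta A_ip\|_F\lesssim\|A_ip\|_F .\qquad∎$$

### Step 3: the bases and their coefficients

Let $f\in\mathcal H_{N-1}$. Choose $c$ with $\mathsf Pc=f$ and $\|c\|_F\lesssim\|f\|/w_N$. Solve $Tp=(\mathcal Rc)|_{\xi_0=0}$ and put
$$c^0=\mathcal Rc-\mathcal RM_p .$$
Then $c^0$ has exponents only in $I^0$, and $\mathsf Pc^0=f$ by Theorem D.

For $f\in\mathcal H_{-N-1}$, choose $c$ in the same way with $\mathsf Sc=f$. Let $g(\eta)$ be the coefficient of $\xi_0^n$ in $\mathcal Rc$, and put
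$$c^0=\mathcal Rc-\xi Q^mg .$$
Then $c^0$ has exponents only in $J^0$. Since $Q^{m+1}=\xi Q^m\xi^*$, Theorem D gives $\mathsf Sc^0=f$.

So both families span. As $|I^0_{k+1}|=|J^0_k|=d_k$, counting real dimensions shows that $I^0$ and $J^0$ are basic.

By (6), Lemma 4 and (F1), $\|c^0\|_F\lesssim\|f\|/\sqrt{N!}$ in both cases. The coefficients of a function with homogeneous components $f_k$ therefore satisfy, for $|\alpha|=|\beta|=N$,
$$|C_\alpha|\lesssim\sqrt{\alpha!/N!}\;\|f_{N-1}\|,\qquad |B_\beta|\lesssim\sqrt{\beta!/N!}\;\|f_{-N-1}\|. \tag{7}$$

### Step 4: convergence

Let $y$ be a real paravector, and let $\lambda=a+\mathrm ib\in\mathbb C^n$ be a complex vector, so that $\lambda_0=0$. The element $y-\lambda$ is invertible in $\mathcal A\otimes\mathbb C$ exactly when $Q(y-\lambda)\ne0$. The equation $Q(y-\lambda)=0$ means
$$|b|^2=y_0^2+|\vec y-a|^2,\qquad b\perp\vec y-a .$$
It implies $|\lambda|^2=y_0^2+|a|^2+|\vec y-a|^2\ge\tau(y)^2$. Equality is attained with $a=\vec y/2$ and a suitable $b\perp\vec y$. Thus
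$$\min\{|\lambda|:\lambda\in\mathbb C^n,\ y-\lambda\text{ is not invertible}\}=\tau(y). \tag{8}$$

For $x\ne0$, the generating functions of $S_\beta(x)$ and $P_\alpha(x)$ are
$$(x-\lambda)^{-1}\qquad\text{and}\qquad x^{-1}(x^{-1}-\lambda)^{-1}\lambda .$$
By (8), their $\lambda_0$-derivatives at $\lambda_0=0$ are holomorphic in the balls of $\mathbb C^n$ of radii $\tau(x)$ and $\tau(x^{-1})=\tau(x)/|x|^2$, respectively.

Apply Cauchy's estimate to the homogeneous parts of the derivatives of order at most $n$, and then use (F2). For $\alpha\in I^0_N$ and $\beta\in J^0_N$ we obtain
$$|S_\beta(x)|\lesssim M(x,t)\sqrt{N!/\beta!}\;t^{-N}\qquad(0<t<\tau(x)),$$
$$|P_\alpha(x)|\lesssim M(x,t)\sqrt{N!/\alpha!}\;t^{-N}\qquad(0<t<\tau(x^{-1})),$$
where in each case $M$ is locally bounded.

Together with (7) and Lemma 1, this gives normal convergence where $\tau(x)>r$ and where $\tau(x^{-1})>1/R$, respectively. Convergence of the regular part near $0$ follows by homogeneity.

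### Step 5: sharpness

By scaling, take $R=1$, respectively $r=1$. Let $\Sigma$ be the part of the unit sphere of $\mathbb R^n$ in the positive orthant. For $\nu\in\mathbb N^n$, Stirling's formula gives
$$\int_\Sigma\omega^\nu d\omega=\frac{\prod_i\Gamma(\frac{\nu_i+1}2)}{2^{n-1}\Gamma(\frac{|\nu|+n}2)}\approx\sqrt{\nu!/|\nu|!}.$$
Fix $L$ so large that, for all $\nu$,
$$a_\nu:=(|\nu|+2)^L\int_\Sigma\omega^\nu d\omega\ \ge\ (|\nu|+1)^{n+1}\sqrt{\nu!/|\nu|!}.$$
Define, summing degree by degree,
$$f^+=\sum_\nu P_{(1,\nu)}a_\nu,\qquad f^-=\sum_\nu S_{(0,\nu)}a_\nu .$$
The parts with $|\nu|=k$ are $(k+2)^L$ times
$$\int_\Sigma\sum_{i=0}^k(\omega x)^i(x\omega)^{k-i}d\omega\qquad\text{and}\qquad\int_\Sigma(x^{-1}\omega)^kx^{-1}d\omega .$$
Their norms grow at most polynomially in $k$. So $f^+$ is HC on $|x|<1$, and $f^-$ is HC on $|x|>1$.

Suppose the terms of $f^+$ are bounded at some $x\neq0$. On the closed unit ball of $\mathbb C^n$, the multinomial theorem gives $|\lambda^\nu|\le\sqrt{\nu!/|\nu|!}$. So $\Phi(\lambda)=\sum P_{(1,\nu)}(x)\lambda^\nu$ converges absolutely on that closed ball. The power series identity
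$$(1-\lambda x)\,\Phi(\lambda)\,(1-x\lambda)=1$$
therefore holds there. Hence $x^{-1}-\lambda$ is invertible for all $|\lambda|\le1$. By (8), $\tau(x^{-1})>1$, that is, $x\in\Omega^+$.

For $f^-$, the same argument with $(x-\lambda)\sum S_{(0,\nu)}(x)\lambda^\nu=1$ shows that bounded terms force $\tau(x)>1$. ∎

## 6. Proof of Theorem B

The proof adapts Landau's trace method [La]. The statement is analogous to the equidistribution of Fekete points [BBW].

We treat both cases together. Let $\mathsf T$ be $\mathsf P$ or $\mathsf S$, write $I$ for the given basic set, and take $N>2m$. Let $E$ be the Fischer-orthogonal projection of $\mathcal P_N$ onto $(\ker\mathsf T)^\perp$.

### Step 1: the projection $E$

Let $H$ denote the orthogonal projection onto harmonic polynomials, in any degree. By (F3), the projection onto $Q^j\mathcal Y_{N-2j}$ is
$$E_j=Q^jH\Delta^j/b_{j,N-2j}.$$
For $v\in\mathcal P_{l-1}$ we have $D(\xi^*v)+\xi D^*v=(2l+d-2)v$. Taking $v=Dh$ with $h\in\mathcal Y_l$ shows that
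$$h-\frac{\xi^*Dh}{2l+d-2}\in\ker D .$$
By (F1), $\xi^*Dh$ is orthogonal to $\ker D$. So the displayed element is the orthogonal projection of $h$ onto $\ker D$. The same holds with $(\xi,D^*)$ in place of $(\xi^*,D)$.

Theorem D describes $\ker\mathsf P$, and it gives $(\ker\mathsf S)^\perp=\ker D^*\Delta^m$. Hence
$$E=\frac{\xi^*DH}{2N+d-2}+\sum_{j=1}^mE_j\qquad(\mathsf T=\mathsf P),$$
$$E=\sum_{j=0}^mE_j-\frac{Q^m\xi D^*H\Delta^m}{(2l+d-2)\,b_{m,l}},\quad l=N-2m\qquad(\mathsf T=\mathsf S).$$
In particular, $E$ is right $\mathcal A$-linear.

For scalar $h\in\mathcal Y_l$, both $\xi^*Dh$ and $\xi D^*h$ have scalar part $lh$. So in both cases
$$\|Eu_\alpha\|_F^2=\langle Eu_\alpha,u_\alpha\rangle=\sum_{j=0}^m\theta_j\langle E_ju_\alpha,u_\alpha\rangle, \tag{9}$$
with weights $\theta_j\in[1/d,1]$ independent of $\alpha$.

### Step 2: the basis is well conditioned

Let $L_N$ be the largest norm of an individual term in the expansion of any $f\in\mathsf T\mathcal P_N$ with $\|f\|=1$. Choose an extremal $f$ in each degree and add them. The sum is HC on $|x|<1$, respectively on $|x|>1$. By hypothesis, $L_N\rho^N$ is bounded for every $\rho<1$. Thus $L_N\le e^{o(N)}$.

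For $\alpha\in I_N$ put $v_\alpha=Eu_\alpha/\|Eu_\alpha\|_F$. Proposition 3 says that $\|\mathsf Tc\|\approx w_N\|Ec\|_F$. Apply it to $c=\sum u_\alpha a_\alpha/\|Eu_\alpha\|_F$ and to each $u_\alpha$. This gives
$$\sum_{\alpha\in I_N}|a_\alpha|\le e^{o(N)}\Big\|\sum_{\alpha\in I_N}v_\alpha a_\alpha\Big\|_F\qquad(a_\alpha\in\mathcal A). \tag{10}$$

### Step 3: multinomial estimates

Let $\Theta$ be the probability simplex in $\mathbb R^d$. For $s,t\in\Theta$ put
$$\pi_\alpha(t)=\frac{|\alpha|!}{\alpha!}t^\alpha,\qquad \mathrm{KL}(s,t)=\sum s_i\log(s_i/t_i)\in[0,\infty].$$
The relative entropy $\mathrm{KL}$ is lower semicontinuous, is convex in $t$, and vanishes only for $s=t$. By Stirling's formula,
$$\pi_\alpha(t)\approx\exp\big(-|\alpha|\,\mathrm{KL}(\alpha/|\alpha|,t)\big). \tag{11}$$

Let $Z=\{z\in\mathbb C^d:|z|=1,\ Q(z)=0\}$, with its rotation-invariant probability measure $dz$. Its points are $(a+\mathrm ib)/\sqrt2$ with $a,b$ orthonormal. So $\mu$ is the image of $dz$ under $t(z)=(|z_i|^2)_i$.

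The numbers $z_i^2$ are the sides of a closed plane polygon of perimeter $1$, so $t(Z)=K$ (compare [HK]). Put $K_0=\{t\in K:\max t_i=\frac12\}$. We have $t_i=\frac12$ only when the $i$-th coordinate axis lies in the plane of $a$ and $b$. Hence $\mu(K_0)=0$.

For $z\in Z$, the polynomial $\phi_z=(\sum\bar z_i\xi_i)^l/\sqrt{l!}$ is harmonic and has Fischer norm $1$. It satisfies $|\langle u_\alpha,\phi_z\rangle|^2=\pi_\alpha(t(z))$ for $|\alpha|=l$.

The complex scalar harmonics of degree $l$ form an irreducible $SO(d)$-module, of dimension $h_l\lesssim1$. By Schur's lemma, on scalar polynomials of degree $l$,
$$H=h_l\int_Z\langle\,\cdot\,,\phi_z\rangle\,\phi_z\,dz. \tag{12}$$

The other operators in the formulas for $E$ shift exponents by a bounded amount and have matrix entries $\lesssim1$. Therefore
$$|\langle Eu_\alpha,u_\gamma e_A\rangle|^2\lesssim\max\pi_{\alpha'}(t)\,\pi_{\gamma'}(t). \tag{13}$$
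The maximum is over $t\in K$ and over $\alpha',\gamma'$ within a bounded distance of $\alpha,\gamma$. On the other hand, (9) and $\|Hu_\alpha\|_F\ge|\langle u_\alpha,\phi_z\rangle|$ give
$$\|Eu_\alpha\|_F^2\ge d^{-1}\max_K\pi_\alpha . \tag{14}$$

Since $\operatorname{tr}E=2^n|I_N|$, the measure
$$\sigma_N=|I_N|^{-1}\sum_{|\gamma|=N}\langle Eu_\gamma,u_\gamma\rangle\,\delta_{\gamma/N}$$
is a probability measure. We claim that $\sigma_N\to\mu$.

Fix $j\le m$ and put $l=N-2j$. By (12), $E_j/h_l$ is the average over $z$ of the projections onto the unit vectors $Q^j\phi_z/\sqrt{b_{j,l}}$. By (11), the coefficients of such a vector are exponentially small when $\gamma/N$ lies outside a fixed neighbourhood of $t(z)$. Their squared moduli thus define probability measures on $\Theta$ tending to $\delta_{t(z)}$.

Integrating over $z$ shows that the normalized diagonal of $E_j$ tends to $\mu$. By (9), $\sigma_N$ is a convex combination of these $m+1$ diagonals, which proves the claim.

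### Step 4: localization

Let $F\subset\Theta$ be closed, and let $U$ be an open neighbourhood of $F\cup K_0$ in $\Theta$. We claim that there is $\varepsilon>0$ such that, for large $N$,
$$|\langle v_\alpha,u_\gamma e_A\rangle|\le e^{-\varepsilon N}\qquad\text{whenever }\alpha/N\in F,\ \gamma/N\notin U. \tag{15}$$

Suppose not. Then there is a sequence of such entries of size $e^{-o(N)}$. Passing to a subsequence, we may assume that $\alpha/N\to s\in F$, that $\gamma/N\to s'\notin U$, and that the maximizing points in (13) tend to some $t\in K$.

Testing (14) at points of $K$ with positive coordinates, which are dense in $K$, gives
$$\liminf N^{-1}\log\|Eu_\alpha\|_F^2\ge-\min_K\mathrm{KL}(s,\cdot).$$
With (11), (13) and lower semicontinuity, this yields
$$\Big(\mathrm{KL}(s,t)-\min_K\mathrm{KL}(s,\cdot)\Big)+\mathrm{KL}(s',t)\le0 .$$
Both summands are nonnegative. So $t=s'$, and $t$ minimizes $\mathrm{KL}(s,\cdot)$ on $K$.

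Since $t=s'\notin K_0$, the set $K$ is a neighbourhood of $t$ in $\Theta$. By convexity, $t$ minimizes $\mathrm{KL}(s,\cdot)$ on all of $\Theta$. Hence $s'=t=s\in F$, a contradiction. This proves (15).

### Step 5: counting

Let $X_N=\{\alpha\in I_N:\alpha/N\in F\}$, and let $W$ be the right $\mathcal A$-span of the $v_\alpha$ with $\alpha\in X_N$. The space $W$ lies in the range of $E$ and has real dimension $2^n|X_N|$.

Let $\chi$ be the orthogonal projection onto the span of the $u_\gamma e_A$ with $\gamma/N\in U$. By (10) and (15), every unit vector $w\in W$ satisfies
$$\|(1-\chi)w\|_F\le e^{-\varepsilon N+o(N)} .$$
Extend an orthonormal basis of $W$ to one of the range of $E$. Computing the trace in this basis gives
$$(1-o(1))\,2^n|X_N|\le\operatorname{tr}(E\chi E)=2^n|I_N|\,\sigma_N(U).$$
Hence $\limsup|X_N|/|I_N|\le\mu(\overline U)$. Shrinking $U$ to $F\cup K_0$ gives
$$\limsup_{N\to\infty}|X_N|/|I_N|\le\mu(F\cup K_0)=\mu(F).$$
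This holds for every closed $F$, so the portmanteau theorem gives weak convergence. ∎
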